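# A short proof of the Assmus–Mattson theorem for $q$-polymatroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Ceria, Ionica and Jurrius gave a criterion for the characteristic polynomials of the contractions of a $q$-polymatroid to form a weighted subspace design. We derive their theorem from one double count, without duality of minors, a MacWilliams transform or determinants. A short averaging argument then gives both of their corollaries at once. The original statement allows weights in an arbitrary field. We show that it fails over $\mathbb F_3$, and our proof of it covers every field in which the original argument is valid.

## 1. Introduction

### Definitions

Let $E$ be an $n$-dimensional vector space over $\mathbb F_q$. Let $L$ be its lattice of subspaces, $\mu$ the Möbius function of $L$, and $\perp$ an order-reversing involution of $L$. A *$k$-space* is a subspace of dimension $k$. The Gaussian coefficient ${a\brack b}$ counts the $b$-spaces in an $a$-space.

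A *$(q,r)$-polymatroid* $M=(E,\rho)$ is given by an increasing submodular function $\rho:L\to\mathbb Z$ with $0\le\rho(U)\le r\dim U$. Its *dual* $M^*$ is the $(q,r)$-polymatroid with rank function
$$\rho^*(U)=r\dim U-\rho(E)+\rho(U^\perp),$$
and $M^{**}=M$ [9, 11]. The *contraction* $M/Z$ has ground space $E/Z$ and rank function $V/Z\mapsto\rho(V)-\rho(Z)$. One writes $M.X=M/X^\perp$. The *characteristic polynomial* and the *weight enumerator* are
$$p(M;z)=\sum_{V\le E}\mu(0,V)\,z^{\rho(E)-\rho(V)},\qquad A_M(j;z)=\sum_{\operatorname{codim}Z=j}p(M/Z;z).$$

Let $d=d_M$ be the least dimension of a cocircuit of $M$. Equivalently, $d$ is the least dimension of a subspace $U$ with $\rho^*(U)<r\dim U$. We assume that such a subspace exists.

A function $w$ on the $j$-spaces is a *weighted $t$-design* if $\sum_{X\ge T}w(X)$ is the same for all $t$-spaces $T$. Its blocks are the $j$-spaces of nonzero weight.

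### The theorem

**Theorem 1.** *Let $\mathbb F$ be a field whose characteristic is zero or does not divide $|GL(E)|$. Let $\theta\in\mathbb F$ and $1\le t<d$. Suppose that there is a set $R\subseteq\{1,\dots,n-t\}$ with $|R|\le d-t$ such that*
$$A_{M^*/T}(j;\theta)=0\quad\text{for all $t$-spaces $T$ and all } j\in\{1,\dots,n-t\}\setminus R.\tag{H}$$
*Then:*

*(a) $X\mapsto p(M.X;\theta)$ is a weighted $t$-design on the $d$-spaces.*

*(b) For every $j$ with $t\le j\le n$, both $X\mapsto p(M.X;\theta)$ and $X\mapsto p(M^*.X;\theta)$ are weighted $t$-designs on the $j$-spaces.*

Part (a) is the main theorem of Byrne, Ceria, Ionica and Jurrius [5, Theorem 67]. Part (b) gives their Corollaries 69 and 70. Numbering and wording refer to the arXiv version of [5]. That paper takes
$$R=R_M(t;\theta)=\{j:1\le j\le n-t,\ A_{M^*}(j;\theta)\ne0\}.$$
It also assumes $\theta^s\neq1$ for $1\le s\le r$, and $j\le n-t$ in (b). We need neither assumption. An indeterminate $\theta$ is covered by $\mathbb F=\mathbb Q(z)$.

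Two points in the printed statements need correction.

- The field in [5] is arbitrary, and in that generality the theorem is false (Example 5). The original proof inverts an integer matrix that can be singular modulo a prime. Proposition 4 recovers (a) in every remaining case in which the divisions in that proof are legitimate. We make no claim about (b) in characteristics dividing $|GL(E)|$.
- Corollary 69 is printed with (H) imposed only for $j\ge d$, although its proof uses all of (H). The full range is necessary (Example 6).

### Previous proofs

The theorem descends from that of Assmus and Mattson [1], through the versions of Britz, Royle and Shiromoto for matroids [4] and of Byrne and Ravagnani for rank-metric codes [6]. For codes there are other proofs, using invariant linear forms [7], coordinate partitions [12], harmonic weight enumerators [2, 3] or the Terwilliger algebra [13]. These start from a code or from a vector in an association scheme. As written, they do not cover general $q$-polymatroids or general $\theta$.

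To my knowledge, the proof in [5] is the only previous one for $q$-polymatroids. It rests on about twenty preliminary results, chiefly the following.

1. Duality between restriction and contraction, and the behaviour of circuits and their characteristic polynomials under these operations (Lemmas 7, 11, 15, 28–30, 32 and Corollary 33).
2. MacWilliams identities for $q$-polymatroids (Theorems 57 and 59).
3. A quoted formula for minors of the $q$-Pascal matrix, used to solve for the weight enumerators of $M^*/T$ and its dual (Lemma 60 and Corollary 61).
4. For (b), a convolution formula for minors, the intersection numbers of a weighted design, and the dual design (Lemma 34, Theorem 63 and Corollary 64). Each of the two corollaries then has its own proof, one of them by induction on the block dimension.

### What is new

We prove (a) by evaluating one sum in two ways. No dual of a minor is formed and no linear system is solved. The same identity settles $\theta=0$, which the statement in [5] allows although its proof divides by powers of $\theta$.

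For (b), we average the difference between a weight function and a translate of it over the stabiliser of a subspace, and show that the result is zero. This replaces all of item 4, and it treats all dimensions and both polymatroids together.

The proof occupies Sections 2–4. It uses only Möbius inversion and elementary linear algebra.

The ingredients have classical sources. Lemma 2 is a binomial-moment count, and the polynomial inserted into it is an annihilator polynomial in the sense of Delsarte [8]. Expressing duality through the rank function goes back to Greene [10]. Averaging over a stabiliser retains the same kind of information as the partitioned weight enumerators of Simonis [12]. Showing that a non-symmetric part vanishes is also the strategy of [2, 13].

## 2. Notation and a double count

For $a:L\to\mathbb F$ put
$$a^\uparrow(U)=\sum_{Z\ge U}a(Z),\qquad a^\downarrow(U)=\sum_{X\le U}a(X),\qquad a_k(U)=\sum_{Z\ge U,\ \dim Z=k}a(Z).$$
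We write $a^\uparrow_k$ for $(a^\uparrow)_k$. The two functions of interest are
$$f(X)=p(M.X;\theta),\qquad h(Z)=p(M^*/Z;\theta).$$

The subspace lattice of $E/Z$ is the interval $[Z,E]$, so
$$p(M/Z;z)=\sum_{V\ge Z}\mu(Z,V)z^{\rho(E)-\rho(V)},$$
and likewise for $M^*$. Möbius inversion gives
$$f^\downarrow(U)=\theta^{\rho(E)-\rho(U^\perp)}=\theta^{\,r\dim U-\rho^*(U)},\qquad h^\uparrow(U)=\theta^{\,\rho^*(E)-\rho^*(U)}.\tag{1}$$
All exponents here are nonnegative, and $0^0=1$. In particular $h(E)=1$. By the definition of $d$,
$$f^\downarrow(U)=1\quad\text{and}\quad h^\uparrow(U)=\theta^{\,\rho^*(E)-r\dim U}\qquad\text{when }\dim U<d.\tag{2}$$

Contracting $T$ and then $Z/T$ is the same as contracting $Z$, so $A_{M^*/T}(j;\theta)=h_{n-j}(T)$. Put $K=\{n-j:j\in R\}$. This is a subset of $\{t,\dots,n-1\}$ of size at most $d-t$, and (H) reads
$$h_k(T)=0\quad\text{for all $t$-spaces $T$ and all }k\in\{t,\dots,n-1\}\setminus K.\tag{3}$$

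Finally, $|GL(E)|=q^{\binom n2}\prod_{i=1}^n(q^i-1)$ is nonzero in $\mathbb F$. Hence $1,q,\dots,q^n$ are distinct and nonzero in $\mathbb F$, and ${a\brack b}\ne0$ in $\mathbb F$ for $0\le b\le a\le n$.

**Lemma 2.** *Let $0\le i\le n$, and let $P\in\mathbb F[y]$ have degree $e\le n-i$. There are $c_0,\dots,c_e\in\mathbb F$ with $c_e\neq0$ such that, for every $a:L\to\mathbb F$ and every $i$-space $I$,*
$$\sum_{s=0}^{e}c_s\,a^\uparrow_{i+s}(I)=\sum_{k=i}^nP(q^k)\,a_k(I).$$

*Proof.* Sum $a(Z)$ over all pairs $(U,Z)$ with $I\le U\le Z$ and $\dim U=i+s$. This gives
$$a^\uparrow_{i+s}(I)=\sum_{k=i}^n{k-i\brack s}\,a_k(I).\tag{4}$$
For $k\ge i$, the coefficient
$${k-i\brack s}=\prod_{v=0}^{s-1}\frac{q^k-q^{i+v}}{q^{i+s}-q^{i+v}}$$
is a polynomial of degree exactly $s$ in $q^k$. Take $c_0,\dots,c_e$ to be the coefficients of $P$ in this basis. ∎

## 3. Proof of Theorem 1(a)

Let $e=d-t$ and
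$$P(y)=y^{\,e-|K|}\prod_{k\in K}(y-q^k).$$
Apply Lemma 2 to $h$ and a $t$-space $T$. By (3) and the choice of $P$, only the term $k=n$ survives on the right, so
$$c_0h^\uparrow_t(T)+c_1h^\uparrow_{t+1}(T)+\dots+c_eh^\uparrow_d(T)=P(q^n)\ne0.\tag{5}$$
By (2), every term on the left except the last is independent of $T$. Since $c_e\ne0$, the value $h^\uparrow_d(T)$ is also independent of $T$.

If $\theta=0$, then $\rho^*(E)\le rd$. Otherwise (1) would give $h^\uparrow(U)=0$ whenever $\dim U\le d$, contradicting (5). So for every $\theta$ we may rewrite (1) as
$$f^\downarrow(U)=\theta^{\,r\dim U-\rho^*(E)}\,h^\uparrow(U)\qquad\text{when }\dim U\ge d.\tag{6}$$

By (2), $f(0)=1$ and $f(X)=0$ for $0<\dim X<d$. Thus $f(U)=f^\downarrow(U)-1$ for every $d$-space $U$. Summing over the $d$-spaces containing $T$ gives
$$f_d(T)=\theta^{\,rd-\rho^*(E)}\,h^\uparrow_d(T)-{n-t\brack d-t},$$
which is independent of $T$. ∎

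*Remark.* For a $d$-space $U$ we have $f(U)=\theta^{rd-\rho^*(U)}-1$, and $0\le rd-\rho^*(U)\le r$ by monotonicity. So if $\theta^s\ne1$ for $1\le s\le r$, the blocks in (a) are exactly the cocircuits of dimension $d$, as in [5].

## 4. Proof of Theorem 1(b)

Let $S$ be a subspace of dimension $t$ or of codimension $t$, and let $G_S$ be its stabiliser in $GL(E)$.

**Lemma 3.** *Let $a:L\to\mathbb F$ be $G_S$-invariant. Suppose that*

*(i) $a^\uparrow(U)=0$ whenever $\dim U<d$, and*

*(ii) $a_k(T)=0$ for all $t$-spaces $T$ and all $k\in\{t,\dots,n\}\setminus K$.*

*Then $a=0$.*

*Proof.* We first show that $a_k(I)=0$ for every subspace $I$ of dimension $i\le t$ and every $k\ge i$. For $k\ge t$ outside $K$, summing (ii) over the $t$-spaces $T\ge I$ gives ${k-i\brack t-i}a_k(I)=0$.

The remaining values of $k$ form the set $K'=K\cup\{i,\dots,t-1\}$, of size at most $d-i$. Given $k\in K'$, apply Lemma 2 with $P(y)=\prod_{l\in K'\setminus\{k\}}(y-q^l)$. This has degree less than $d-i$, so (i) gives $0=P(q^k)a_k(I)$. Hence $a_k(I)=0$.

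Now put $m(Z)=\dim(Z\cap S)$ if $\dim S=t$, and $m(Z)=\dim((Z+S)/S)$ otherwise. In both cases $m$ is increasing and at most $t$. Two subspaces with the same dimension and the same value of $m$ lie in one $G_S$-orbit, as one sees by choosing adapted bases.

Suppose $a\neq0$. Choose $Z_0$ with $a(Z_0)\ne0$ and $i=m(Z_0)$ as large as possible, and let $k=\dim Z_0$. Let $I$ be $Z_0\cap S$ in the first case, and a complement of $Z_0\cap S$ in $Z_0$ in the second. Then $\dim I=m(I)=i$.

Every $k$-space $Z\ge I$ has $m(Z)\ge i$. If $m(Z)>i$, then $a(Z)=0$ by maximality. If $m(Z)=i$, then $a(Z)=a(Z_0)$ by invariance. Therefore
$$0=a_k(I)=\nu\,a(Z_0),$$
where $\nu\ge1$ counts the $k$-spaces $Z\ge I$ with $m(Z)=i$. In characteristic zero this is a contradiction. It is one in the other allowed characteristics too, because $\nu=q^{(t-i)(k-i)}{n-t\brack k-i}$ in the first case and $\nu={n-t\brack k-i}$ in the second. ∎

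To prove (b), fix $\sigma\in GL(E)$. For $a:L\to\mathbb F$ define the $G_S$-invariant function
$$\Delta a(Z)=\sum_{g\in G_S}\bigl(a(\sigma gZ)-a(gZ)\bigr).$$
Since $GL(E)$ preserves inclusion and dimension, $\Delta$ commutes with the operations $a\mapsto a^\uparrow$, $a\mapsto a^\downarrow$ and $a\mapsto a_k$. If $a$ is constant on the $u$-spaces, then $\Delta a$ vanishes on them.

It follows from (2), (3) and $h_n(T)=1$ that $\Delta h$ satisfies the hypotheses of Lemma 3. So $\Delta h=0$, and hence $\Delta h^\uparrow=0$. By (2) and (6), in each dimension $f^\downarrow$ is either constant or a scalar multiple of $h^\uparrow$. Thus $(\Delta f)^\downarrow=0$, and Möbius inversion gives $\Delta f=0$.

Let $T$ be a $t$-space. First take $S=T$, and sum $\Delta f$ over the $j$-spaces containing $T$. This family is $G_S$-invariant, so
$$|G_S|\,\bigl(f_j(\sigma T)-f_j(T)\bigr)=0.$$
Since $GL(E)$ is transitive on the $t$-spaces, this proves (b) for $M$.

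Next take $S=T^\perp$, and sum $\Delta h$ over the $(n-j)$-spaces contained in $S$. In the same way,
$$\sum_{Z\le S,\ \dim Z=n-j}h(Z)$$
is unchanged when $S$ is replaced by $\sigma S$, so it is the same for all $S$ of codimension $t$. Substituting $Z=X^\perp$ turns it into $\sum_{X\ge T,\ \dim X=j}p(M^*.X;\theta)$. This proves (b) for $M^*$. ∎

## 5. The hypotheses

This section is not needed for Theorem 1. It justifies the comments on the printed statements in Section 1.

The proof of (a) in [5] inverts the matrix
$$Q=\left({n-t-j\brack s}\right)_{j\in R,\ 0\le s<|R|}$$
and divides by $\theta^{\rho^*(E)-rd}$. The argument of Section 3 works whenever these two steps do, and in further cases. Write $[x]=1+q+\dots+q^{x-1}$, with $[0]=0$.

**Proposition 4.** *Let $\mathbb F$ be any field, and keep the other hypotheses of Theorem 1. Suppose that $\theta\ne0$ or $\rho^*(E)\le rd$. Then (a) holds if $Q$ is invertible over $\mathbb F$. It also holds if $q\,[1][2]\cdots[d-t]\ne0$ in $\mathbb F$.*

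*Proof.* Equations (1)–(4) hold over any field, and (6) holds by assumption. Put $e=d-t$. It suffices to find $c_0,\dots,c_e$ with $c_e\ne0$ and
$$\sum_{s=0}^ec_s{k-t\brack s}=0\qquad(k\in K).$$
Indeed, (3) and (4) then show that $\sum_sc_sh^\uparrow_{t+s}(T)$ is independent of $T$, and we conclude as in Section 3.

If $Q$ is invertible, set $c_e=1$ and $c_s=0$ for $|R|\le s<e$, and solve for the rest.

In the second case, for $s\le e$ we have
$${x\brack s}=\prod_{v=0}^{s-1}\frac{[x]-[v]}{q^v[s-v]}$$
in $\mathbb F$. This is a polynomial of degree exactly $s$ in $[x]$. Expand $y^{e-|K|}\prod_{k\in K}(y-[k-t])$ in this basis. ∎

**Example 5 (failure over $\mathbb F_3$).** Let $q=2$, $n=7$ and $r=1$. Fix a $4$-space $W$ and put
$$\rho^*(U)=\begin{cases}\min(\dim U,2)&\text{if }U\le W,\\ \min(\dim U,3)&\text{otherwise.}\end{cases}$$

This function is increasing. Submodularity for a pair $A,B$ is immediate if $\rho^*(A+B)$ equals $\rho^*(A)$ or $\rho^*(B)$, or if both spaces have dimension at most $2$. Otherwise, up to symmetry, $A\le W$, $\rho^*(A)=2$, $\rho^*(A+B)=3$ and $\rho^*(B)\le2$. Then $B\not\le W$, so $\rho^*(B)=\dim B>\rho^*(A\cap B)$, and submodularity holds again. Thus $\rho^*$ defines a $(2,1)$-polymatroid $M^*$. Its dual $M$ has $d=3$.

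Take $\mathbb F=\mathbb F_3$, $\theta=-1$ and $t=1$. Let $\mathcal B$ consist of $W$ and all $2$-spaces not contained in $W$. On nonzero subspaces, $h$ is the indicator function of $\mathcal B\cup\{E\}$. To see this, we check that the indicator satisfies (1), which determines $h$ from the top down.

- A space of rank $3$ lies in no member of $\mathcal B$, giving the sum $1$.
- A space of rank $2$ lies in exactly one member, giving $2=\theta$.
- A $1$-space lies in $57$ members if it is in $W$, and in $63$ otherwise. Both give $1=\theta^2$.

There are $2667-35\equiv1\pmod 3$ two-dimensional members of $\mathcal B$, and one four-dimensional member. Hence $R_M(1;\theta)=\{3,5\}$, which has size $d-t$. Condition (H) holds because $h$ vanishes in dimensions $1,3,5,6$. Since also $\theta\ne1$, all hypotheses of [5, Theorem 67] hold.

However, for a $3$-space $X$ we have $f(X)=\theta-1=1$ if $X\le W$, and $f(X)=0$ otherwise. So $f_3(T)=7=1$ for a $1$-space $T\le W$, while $f_3(T)=0$ for $T\not\le W$. This is not a weighted $1$-design.

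**Example 6 (condition (H) is needed for $j<d$).** Let $n=r=3$ and fix distinct $2$-spaces $B_1,B_2$. Put $\rho^*(B_1)=5$, $\rho^*(B_2)=4$, and $\rho^*(U)=\min(3\dim U,6)$ for all other $U$. This is submodular, because the ranks of two nonzero spaces sum to at least $6$, and those of two distinct $2$-spaces sum to at least $9$. The dual $M$ has $d=2$.

Take $\mathbb F=\mathbb Q$, $\theta=-2$ and $t=1$. On $2$-spaces, $f$ and $h$ agree. Their values are $-3$ at $B_1$, $3$ at $B_2$, and $0$ elsewhere. By (1),
$$A_{M^*}(1;\theta)=0,\qquad A_{M^*}(2;\theta)=-9(q^2+q+1).$$
So $R_M(1;\theta)=\{2\}$ has size $d-t$, and (H) restricted to $j\ge d$ is vacuous. But $f_2(T)=-3$ for a $1$-space $T$ in $B_1$ and not in $B_2$, while $f_2(T)=3$ with the roles reversed. Thus $f$ is not a weighted $1$-design on the $2$-spaces.

## References

1. E. F. Assmus, Jr. and H. F. Mattson, Jr., New 5-designs, *J. Combin. Theory* 6 (1969), 122–151.
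2. C. Bachoc, On harmonic weight enumerators of binary codes, *Des. Codes Cryptogr.* 18 (1999), 11–28.
3. T. Britz, H. S. Chakraborty and T. Miezaki, Harmonic higher and extended weight enumerators, arXiv:2405.16948.
4. T. Britz, G. Royle and K. Shiromoto, Designs from matroids, *SIAM J. Discrete Math.* 23 (2009), 1082–1099.
5. E. Byrne, M. Ceria, S. Ionica and R. Jurrius, Weighted subspace designs from $q$-polymatroids, *J. Combin. Theory Ser. A* 201 (2024), 105799; arXiv:2104.12463.
6. E. Byrne and A. Ravagnani, An Assmus–Mattson theorem for rank metric codes, *SIAM J. Discrete Math.* 33 (2019), 1242–1260.
7. A. R. Calderbank and P. Delsarte, On error-correcting codes and invariant linear forms, *SIAM J. Discrete Math.* 6 (1993), 1–23.
8. P. Delsarte, Four fundamental parameters of a code and their combinatorial significance, *Inform. and Control* 23 (1973), 407–438.
9. E. Gorla, R. Jurrius, H. H. López and A. Ravagnani, Rank-metric codes and $q$-polymatroids, *J. Algebraic Combin.* 52 (2020), 1–19.
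10. C. Greene, Weight enumeration and the geometry of linear codes, *Stud. Appl. Math.* 55 (1976), 119–128.
11. K. Shiromoto, Codes with the rank metric and matroids, *Des. Codes Cryptogr.* 87 (2019), 1765–1776.
12. J. Simonis, MacWilliams identities and coordinate partitions, *Linear Algebra Appl.* 216 (1995), 81–91.
13. H. Tanaka, New proofs of the Assmus–Mattson theorem based on the Terwilliger algebra, *European J. Combin.* 30 (2009), 736–746; arXiv:math/0612740.
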